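\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\allowdisplaybreaks

\begin{document}

\title{The $A$-optimal design problem beyond the $S$-matrix bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

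\begin{abstract}
The $S$-matrix conjecture, now a theorem, gives
$\|A^{-1}\|_F^2\ge4n^2/(n+1)^2=4-8/n+O(n^{-2})$ for every nonsingular
$A\in[0,1]^{n\times n}$. For $n>1$ this bound can be attained only if
$n\equiv3\pmod4$. We prove that, for all sufficiently large
$n\not\equiv3\pmod 4$,
\[
\|A^{-1}\|_F^2\ge\frac{8(n-1)}{2n+1}
+\frac4{n^2}\left(1-\frac1{\sqrt{2n+1}}\right)^2=4-\frac6n+O(n^{-2}).
\]
Equality holds exactly for a class of $0$--$1$ matrices derived from Barba
matrices. This solves the design problem of Sloane and Harwit in infinitely
many even dimensions. For large $n\equiv1,2\pmod4$ we obtain the stronger
bound $4-5/n$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

An optical mask can admit a spectral channel wholly or in part, but it cannot
give the channel a negative weight. When $n$ unknown intensities are recovered
from $n$ measurements through such masks, the data have the form
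$A\theta+\varepsilon$ with $A=(a_{ij})\in[0,1]^{n\times n}$. If the errors are
uncorrelated and have variance one, the variances of the least-squares
estimates add up to $\|A^{-1}\|_F^2$. An \emph{$A$-optimal design} is a matrix
attaining
\[
f(n)=\min\bigl\{\|A^{-1}\|_F^2:\ A\in[0,1]^{n\times n}\text{ nonsingular}\bigr\}.
\]
The minimum exists because $\|A^{-1}\|_F\to\infty$ as $A$ approaches a
singular matrix.

Write $\one$ for the all-ones vector and $J=\one\one^\top$. An
\emph{$S$-matrix} is a $0$--$1$ matrix with $A^\top A=\frac{n+1}4(I+J)$. The
$S$-matrix conjecture asserts that
\begin{equation}\label{eq:S}
\|A^{-1}\|_F^2\ge\frac{4n^2}{(n+1)^2}=4-\frac8n+O(n^{-2}),
\end{equation}
with equality exactly for $S$-matrices. The main steps in its history are the
following.
\begin{itemize}
\item In 1976, Sloane and Harwit \cite{SH76} posed the design problem and the
conjecture.
\item In 1987, Cheng \cite{Che87} settled odd $n$. Drnov\v sek \cite{Drn13}
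found an elementary proof in 2013.
\item In 2025, Frankel and Urschel \cite{FU25} settled $n\ge1000$ by rounding
a hypothetical counterexample to a $0$--$1$ matrix.
\item In 2026, Zhang \cite{Zha26} proved the conjecture in all dimensions.
Li \cite{Li26} gave an independent proof for even $n$.
\end{itemize}
An $S$-matrix of order $n>1$ requires $n\equiv3\pmod4$. In the other three
residue classes, the theorem says only that \eqref{eq:S} is strict. As noted
in \cite{Zha26}, it leaves open both the value of $f(n)$ and whether
fractional entries help. We answer both questions for infinitely many even $n$.

The extremal matrices come from \emph{Barba matrices}, the sign matrices of
order $n+1$ with Gram matrix $nI+J$. These attain Barba's determinant bound;
see \cite{BEHO21}. Cheng \cite{Che80} proved their optimality among signed
weighing designs for a wide class of criteria. That result does not apply
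here, because our entries are continuous and our criterion omits one row and
one column of the inverse of the sign matrix; see \eqref{eq:exact}.

\begin{defin}
A matrix $A\in\{0,1\}^{n\times n}$ is a \emph{Barba design} if
\[
A^\top A=\frac n4(I+J)+bb^\top
\quad\text{for some }b\in\{0,1\}^n\text{ with }
\one^\top b=\frac{n+1-\sqrt{2n+1}}2 .
\]
\end{defin}

The smallest example is
$\left(\begin{smallmatrix}0&\one^\top\\ \one&I_3\end{smallmatrix}\right)$.
Barba designs exist for $n=2q(q+1)$ whenever $q$ is an odd prime power
(Proposition~\ref{prop:exist}). Put
\[
\beta_n=\frac{8(n-1)}{2n+1}+\frac4{n^2}\left(1-\frac1{\sqrt{2n+1}}\right)^2
=4-\frac6n+\frac7{n^2}+O(n^{-5/2}).
\]
Our main result is the following.

\begin{thm}\label{thm:main}
There is an $n_0$ with the following property. Let $n\ge n_0$,
$n\not\equiv3\pmod4$, and let $A\in[0,1]^{n\times n}$ be nonsingular. Then
\[
\|A^{-1}\|_F^2\ge\beta_n .
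\]
Equality holds if and only if $A$ is a Barba design.
\end{thm}

In two of the three residue classes we can say more.

\begin{thm}\label{thm:12}
For all sufficiently large $n\equiv1,2\pmod4$, we have $f(n)>4-5/n$.
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item If $q$ is a sufficiently large odd prime power and $n=2q(q+1)$, then
$f(n)=\beta_n$, and every $A$-optimal design is a $0$--$1$ matrix.
\item We have
$\displaystyle\liminf_{n\text{ even}}\,n\Bigl(f(n)-\frac{4n^2}{(n+1)^2}\Bigr)=2$.
\item There is an absolute constant $c_0>0$ such that
$f(n)\ge4n^2/(n+1)^2+c_0/n$ for every $n\ge2$ with $n\not\equiv3\pmod4$.
\end{enumerate}
\end{cor}

Parts (1) and (2) follow from Theorem~\ref{thm:main} and
Proposition~\ref{prop:exist}. For (3), the finitely many small dimensions are
covered by the strictness of \eqref{eq:S} proved in \cite{Zha26}. The
questions that we leave open are listed in Remark~\ref{rem:open}.

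\vspace{0.1in}
\noindent\textbf{Sketch of the proof.}
We use the classical congruences modulo $4$ for inner products of sign vectors
\cite{Ehl64a}. Random rounding turns them into inequalities for fractional
matrices, which take the place of the parity estimate in \cite{Zha26}. Applied
to the rows and the columns together, they show that a competitive design of
order $n\equiv0\pmod4$ has Gram matrices close to those of a Barba design. We
then round to the nearest sign matrix, as in \cite{FU25,Li26}, and expand the
criterion to second order. After adding a multiple of an identity that links
the two Gram matrices, integrality makes the positive terms dominate.

\vspace{0.1in}
\noindent\textbf{Organization of the paper.}
Section~\ref{s:2} treats Barba designs and rounding. Section~\ref{s:3}
contains the global estimate and the proof of Theorem~\ref{thm:12}.
Section~\ref{s:4} contains the local analysis and the proof of
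Theorem~\ref{thm:main}.

\section{Barba designs and rounding}\label{s:2}

Throughout, $A\in[0,1]^{n\times n}$ and $R=2A-J$. We use the bordered matrix
\[
B=\begin{pmatrix}1&\one^\top\\ \one&-R\end{pmatrix},\qquad H=B^\top B,
\]
with rows and columns indexed by $0,\dots,n$. A tilde marks the corresponding
object for $A^\top$. Thus $\widetilde H=BB^\top$.

The Schur complement of the corner of $B$ is $-2A$. Hence $|\det B|=|\det 2A|$,
and for nonsingular $A$,
\begin{equation}\label{eq:inv}
B^{-1}=\begin{pmatrix}c&y^\top\\x&X\end{pmatrix},\quad
X=-\tfrac12A^{-1},\quad x=-X\one,\quad y=-X^\top\one,\quad c=1+\one^\top X\one .
\end{equation}
Since $(H^{-1})_{00}=c^2+\|y\|^2$ and $(\widetilde H^{-1})_{00}=c^2+\|x\|^2$,
\begin{equation}\label{eq:exact}
\tfrac14\|A^{-1}\|_F^2=\tr H^{-1}-(H^{-1})_{00}-(\widetilde H^{-1})_{00}+c^2 .
\end{equation}
From $B^\top e_0=\one$ we also get
\begin{equation}\label{eq:constraint}
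H^{-1}\one=B^{-1}e_0=\binom cx,\qquad \one^\top H^{-1}\one=1 .
\end{equation}

For $\sigma\in\{\pm1\}^{n+1}$ with $\sigma_0=1$, put
\begin{gather*}
s=\one^\top\sigma,\qquad s_0=\sqrt{2n+1},\qquad \nu=\frac1{2n+1},\qquad
c_s=\frac{1-\nu s}n,\\
K=n(nI+\sigma\sigma^\top)^{-1}=I-\nu\sigma\sigma^\top .
\end{gather*}
Note that $K^2=I-(3n+1)\nu^2\sigma\sigma^\top$ and
$\beta_n/4=(2n-2)\nu+c_{s_0}^2$.

\begin{lem}\label{lem:barba}
Suppose that $A$ is a $0$--$1$ matrix and $H=nI+\sigma\sigma^\top$. Then
$s=\pm s_0$ and
\[
\tfrac14\|A^{-1}\|_F^2=(2n-2)\nu+c_s^2 .
\]
The Barba designs are exactly the matrices of this kind with $s=s_0$.
\end{lem}

\begin{proof}
We have $H^{-1}=K/n$, so \eqref{eq:constraint} gives $n+1-\nu s^2=n$, that is,
$s^2=s_0^2$. It also gives $c=c_s$ and
$(\widetilde H^{-1})_{00}=\one^\top K^2\one/n^2=2\nu$. Moreover,
$(H^{-1})_{00}=2\nu$ and $\tr H^{-1}=(2n+2)\nu$. Now apply \eqref{eq:exact}.

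For any $0$--$1$ matrix $A$, with $G=A^\top A$ and $j,k\ge1$, we have
\[
H_{0j}=n+1-2G_{jj},\qquad H_{jk}=n+1-2G_{jj}-2G_{kk}+4G_{jk}.
\]
Hence $H=nI+\sigma\sigma^\top$ is equivalent to $G=\frac n4(I+J)+bb^\top$,
where $\sigma_j=1-2b_j$. Finally, $s=n+1-2\one^\top b$.
\end{proof}

In particular, a Barba design has $\|A^{-1}\|_F^2=\beta_n$, and the other sign
of $s$ gives a strictly larger value.

\begin{prop}\label{prop:exist}
If $q$ is an odd prime power, there is a Barba design of order $n=2q(q+1)$.
\end{prop}

\begin{proof}
Brouwer \cite{Bro83} constructed a symmetric
$2$-$\bigl(2q^2+2q+1,\,q^2,\,q(q-1)/2\bigr)$ design. Let $M$ be its incidence
matrix and $C=J-2M$. Then $C^\top C=nI+J$, and the rows of $C$ have sum
$2q+1=s_0$. Permute the columns so that $C_{00}=1$. Multiply column $j$ by
$C_{0j}$ and row $i$ by $C_{i0}$. The result is the bordered matrix of a
$0$--$1$ matrix, with $H=nI+\sigma\sigma^\top$ and $\sigma_j=C_{0j}$. Thus
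$s=s_0$.
\end{proof}

We next record the arithmetic that we need. For sign vectors $u_1,u_2,u_3$ of
length $m$,
\begin{equation}\label{eq:triple}
u_1^\top u_2+u_1^\top u_3-u_2^\top u_3\equiv m\pmod4,
\end{equation}
because each coordinate contributes $1$ or $-3$. Let $S$ be a sign matrix with
$m\equiv1\pmod4$ rows. Choose $\sigma_j=\pm1$ congruent modulo $4$ to the
inner product of column $j$ with the first column. Then \eqref{eq:triple}
gives $(S^\top S)_{jk}\equiv\sigma_j+\sigma_k-1\equiv\sigma_j\sigma_k$, so
\begin{equation}\label{eq:classes}
S^\top S\equiv\sigma\sigma^\top\pmod4 .
\end{equation}

To measure the distance from $B$ to a sign matrix, define
\[
\Delta_j=\sum_i(1-B_{ij}^2),\qquad \Delta=\sum_j\Delta_j,\qquad
\epsilon_j=\sum_i(1-|B_{ij}|),
\]
and let $g(d)=\max\{d,\,2d-d^2\}$. The function $g$ is increasing on
$[0,\infty)$.

\begin{lem}\label{lem:round}
Let $S$ be a sign matrix nearest to $B$. For all $j,k$,
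\[
|(H-S^\top S)_{jk}|\le\epsilon_j+\epsilon_k,\qquad
\Delta_j\ge g(\epsilon_j),\qquad
\Delta_j+\Delta_k\ge g(\epsilon_j+\epsilon_k).
\]
\end{lem}

\begin{proof}
The first bound follows from
$1-|B_{ij}||B_{ik}|\le(1-|B_{ij}|)+(1-|B_{ik}|)$. For the others, note that
numbers $r_i\in[0,1]$ with sum $d$ satisfy $\sum(2r_i-r_i^2)\ge g(d)$.
\end{proof}

\section{A two-sided global estimate}\label{s:3}

From now on, asymptotic notation refers to a sequence of matrices whose orders
tend to infinity. Define $\kappa$ by
\[
\|A^{-1}\|_F^2=4-\frac{8-4\kappa}n .
\]
The bounds in Theorems~\ref{thm:main} and~\ref{thm:12} correspond to
$\kappa=\frac12+O(1/n)$ and $\kappa=\frac34$, respectively.

Let $U$ be an orthogonal matrix with first column $\one/\sqrt n$, and write
\[
\frac1{\sqrt n}U^\top RU=\begin{pmatrix}\alpha&\eta^\top\\ \xi&T\end{pmatrix},
\]
where $T$ has order $n-1$. Put
\[
\delta=\frac\Delta n,\qquad t=\alpha^2+\|\xi\|^2+\|\eta\|^2,\qquad
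w=\|T^\top T-I\|_F,\qquad \phi(w)=\frac{w^2}{1+w}.
\]
Then $\|T\|_F^2=n-\delta-t$. The numbers $\delta,t,w$ do not change when $A$
is replaced by $A^\top$ or by $J-A$.

We first bound $\kappa$ from below in terms of these three numbers.

\begin{lem}\label{lem:energy}
If $\kappa\le1$, then
\[
\kappa\ge\delta+t+\phi(w)-o(1),\qquad
(\det B)^2\ge(1-o(1))\,n^{n+1}e^{1-\kappa}.
\]
\end{lem}

\begin{proof}
Let $P=I-J/n$. Then $n-1=\tr(A^{-1}AP)\le\|A^{-1}\|_F\|AP\|_F$, and
$4\|AP\|_F^2=n(n-\delta-\alpha^2-\|\xi\|^2)$. Since $(n-1)^2/r\ge2(n-1)-r$ for
$r>0$, this gives $\kappa\ge\delta+\alpha^2+\|\xi\|^2$. The same holds with
$\eta$ in place of $\xi$, so $\delta$ and $t$ are bounded.

The matrix $n^{-1/2}U^\top(2A)U$ is obtained from the block matrix above by
replacing $\alpha$ with $\gamma=\alpha+\sqrt n$. The inverse of the Schur
complement $T_1=T-\xi\eta^\top/\gamma$ is a block of its inverse. Hence
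\[
\|T_1^{-1}\|_F^2\le\tfrac n4\|A^{-1}\|_F^2=n-2+\kappa .
\]
Let $\lambda_1\ge\dots\ge\lambda_{n-1}$ be the eigenvalues of $T_1^\top T_1$.
We have $\|T_1\|_F^2=\|T\|_F^2+O\bigl((1+\sqrt{\lambda_1})/\sqrt n\bigr)$, so
\[
\sum_i\frac{(\lambda_i-1)^2}{\lambda_i}
=\|T_1\|_F^2+\|T_1^{-1}\|_F^2-2(n-1)
\le\kappa-\delta-t+O\Bigl(\frac{1+\sqrt{\lambda_1}}{\sqrt n}\Bigr).
\]
This forces $\lambda_1=O(1)$, and hence $w_1=\|T_1^\top T_1-I\|_F$ equals
$w+o(1)$. Since $\lambda_i\le1+w_1$, the left side is at least $\phi(w_1)$.
This proves the first claim.

For the second, $(\det B)^2=n^n\gamma^2\prod_i\lambda_i$ and
$\sum_i\log\lambda_i\ge\sum_i(1-1/\lambda_i)\ge1-\kappa$.
\end{proof}

The next lemma transfers the congruences to fractional matrices. Let
\[
W=R^\top R+J-nI .
\]
Thus $W+nI$ is the lower right block of $H$.

\begin{lem}\label{lem:random}
If $n\equiv0\pmod4$, then
\begin{equation}\label{eq:r0}
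3n\|W\|_F^2-2\|W\one\|^2+2n\,\one^\top W\one+6n^2\Delta\ge3n^3-12n^2 .
\end{equation}
If $n\equiv1\pmod4$, then
\begin{equation}\label{eq:r1}
\|W\|_F^2+2n\Delta\ge2n^2-4n .
\end{equation}
\end{lem}

\begin{proof}
Let $\widehat R$ be a random sign matrix with independent entries and mean
$R$, and let $\widehat W=\widehat R^\top\widehat R+J-nI$. For $j\ne k$,
\[
\E\widehat W_{jk}=W_{jk},\qquad
\Var\widehat W_{jk}=\sum_i(1-R_{ij}^2R_{ik}^2)\le\Delta_j+\Delta_k .
\]
If $n\equiv1\pmod4$, then \eqref{eq:classes} shows that
$\widehat W_{jk}\equiv2\pmod4$ for at least $n^2/2-n$ ordered pairs $j\ne k$.
Taking the expectation of $\sum_{j\ne k}\widehat W_{jk}^2$ proves
\eqref{eq:r1}.

Now let $n\equiv0\pmod4$. Put $Y_{jkl}=W_{jk}+W_{jl}-W_{kl}$, and define
$\widehat Y_{jkl}$ in the same way from $\widehat W$. For distinct $j,k,l$,
\eqref{eq:triple} gives $\widehat Y_{jkl}\equiv1\pmod4$. Therefore
\begin{equation}\label{eq:Y}
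0\le\E(\widehat Y_{jkl}-1)(\widehat Y_{jkl}+3)
=(Y_{jkl}-1)(Y_{jkl}+3)+\Var\widehat Y_{jkl}.
\end{equation}
Let $\Sigma$ be the sum, over ordered triples of distinct indices, of
\[
\Cov(\widehat W_{jk},\widehat W_{jl})=\sum_i(1-R_{ij}^2)R_{ik}R_{il}.
\]
For fixed $i,j$, the sum of $R_{ik}R_{il}$ is
$(\sum_{k\ne j}R_{ik})^2-\sum_{k\ne j}R_{ik}^2\ge-n$. Hence
$\Sigma\ge-n\Delta$, and the sum of the variances in \eqref{eq:Y} is at most
\[
6(n-1)(n-2)\Delta+2(1-1-1)\Sigma\le6n^2\Delta .
\]
There are at most $3n^2$ triples with a repeated index, and
$(Y-1)(Y+3)\ge-4$ for every real $Y$. Summing over all $n^3$ triples and using
\[
\sum Y_{jkl}^2=3n\|W\|_F^2-2\|W\one\|^2,\qquad
\sum Y_{jkl}=n\,\one^\top W\one,
\]
we obtain \eqref{eq:r0}.
\end{proof}

We now average these inequalities over $A$ and $A^\top$. The matrix
$V=U^\top WU/n$ has blocks
\begin{equation}\label{eq:V}
V_{11}=\alpha^2+\|\xi\|^2,\qquad V_{21}=\alpha\eta+T^\top\xi,\qquad
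V_{22}=T^\top T-I+\eta\eta^\top .
\end{equation}

\begin{lem}\label{lem:twosided}
Suppose that $w\le3$. If $n\equiv0\pmod4$, then
\begin{equation}\label{eq:t0}
3w^2+(3+5w)t+\frac{5+9w}{1+5w}\,t^2+6\delta\ge3-\frac{12}n .
\end{equation}
If $n\equiv1\pmod4$, then
\begin{equation}\label{eq:t1}
(t+w)^2+t+\frac{t^2}2+2\delta\ge2-\frac4n .
\end{equation}
\end{lem}

\begin{proof}
Let $v=t-\alpha^2$ and $p=\|\xi\|\|\eta\|\le t/2$, and let a bar denote the
average over $A$ and $A^\top$. Since $\|T\|_\op^2\le1+w$, \eqref{eq:V} gives
\begin{align*}
\overline{V_{11}}&=\alpha^2+\tfrac v2,&
\overline{\|V_{21}\|^2}&\le\tfrac12(\alpha^2+1+w)v+2|\alpha|p\sqrt{1+w},\\
\overline{V_{11}^2}&=\alpha^4+\alpha^2v+\tfrac{v^2}2-p^2,&
\overline{\|V_{22}\|_F^2}&\le w^2+wv+\tfrac{v^2}2-p^2 .
\end{align*}
After division by $n^3$, \eqref{eq:r0} reads $Q+6\delta\ge3-12/n$, where
\[
Q=V_{11}^2+4\|V_{21}\|^2+3\|V_{22}\|_F^2+2V_{11}.
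\]
The bounds above give
\[
\overline Q\le3w^2+(3+5w)t+2t^2
+\bigl[8|\alpha|p\sqrt{1+w}-(1+5w)\alpha^2-4p^2\bigr].
\]
Maximizing over $\alpha$ bounds the bracket by
$\frac{12-4w}{1+5w}p^2\le\frac{3-w}{1+5w}t^2$. This proves \eqref{eq:t0}.
Similarly,
\[
\overline{\|V\|_F^2}\le(t+w)^2+t
+\bigl[4|\alpha|p\sqrt{1+w}-(1+2w)\alpha^2-2p^2\bigr],
\]
and the bracket is at most $2p^2/(1+2w)\le t^2/2$. Thus \eqref{eq:t1} follows
from \eqref{eq:r1}.
\end{proof}

\subsection{The cases $n\equiv1,2\pmod4$}

\begin{proof}[Proof of Theorem~\ref{thm:12}]
Suppose that $\kappa\le\frac34$ along a sequence in one of the two classes.

Let $n\equiv2\pmod4$. Ehlich \cite{Ehl64b} proved that a sign matrix of order
$N\equiv3\pmod4$, $N\ge63$, has squared determinant at most
$C_0N^7(N-3)^{N-7}$, where $C_0=4\cdot11^6/7^7<8.61$. The determinant is
affine in each entry, so this bound also holds for $B$, with $N=n+1$. Hence
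$(\det B)^2\le(C_0+o(1))e^{-2}n^{n+1}$. Lemma~\ref{lem:energy} now gives
$\kappa\ge3-\log C_0-o(1)$. Since $3-\log C_0>0.84$, this is a contradiction.

Let $n\equiv1\pmod4$. By Lemma~\ref{lem:energy}, we may pass to a subsequence
on which $\delta,t,w$ converge. We denote the limits by the same letters. With
$t_1=\frac34-\phi(w)$, we have $\delta+t\le t_1$, so $w<\frac32$. By
\eqref{eq:t1},
\[
(t+w)^2+t+\tfrac12t^2+2(t_1-t)\ge2 .
\]
The left side is convex in $t$, so it suffices to show that it is less than
$2$ at $t=0$ and at $t=t_1$. At $t=0$ it equals
\[
\frac32+\frac{w^2(w-1)}{w+1}\le\frac32+\frac9{20}<2 .
\]
For $t=t_1$, put $r=w/(1+w)$. Then $t_1+w=\frac34+r$ and $\phi(w)=r^2/(1-r)$.
Since $t_1\le\frac34$, the left side is at most
\[
\Bigl(\frac34+r\Bigr)^2+\frac{11}8\Bigl(\frac34-\frac{r^2}{1-r}\Bigr)
=2-\frac{32r^3+60r^2-61r+13}{32(1-r)} .
\]
The numerator equals $32r(r-\frac25)^2+(85.6r^2-66.12r+13)$. It is positive
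because the quadratic in parentheses has negative discriminant.
\end{proof}

\subsection{The case $n\equiv0\pmod4$}

\begin{prop}\label{prop:stability}
If $n\equiv0\pmod4$ and $\kappa\le\frac12+o(1)$, then
\begin{equation}\label{eq:near}
\delta\to0,\qquad t\to0,\qquad w\to1 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:energy}, $(\delta,t,w)$ is bounded. Consider any
subsequential limit, again denoted $(\delta,t,w)$. Then $w\le1$ and
\[
\delta+t\le t_0:=\frac12-\phi(w)=\frac{(1-w)(1+2w)}{2(1+w)} .
\]
Subtracting $6(\delta+t+\phi(w))\le3$ from the limit of \eqref{eq:t0} gives
\begin{equation}\label{eq:scalar}
t\Bigl(5w-3+\frac{5+9w}{1+5w}\,t\Bigr)-\frac{6w^2}{1+2w}\,t_0\ge0 .
\end{equation}
If $t>0$, then $w<1$. Since $t\le t_0$, the left side is then at most
\[
t\Bigl(5w-3+\frac{5+9w}{1+5w}\,t_0-\frac{6w^2}{1+2w}\Bigr)
=-\frac{t(1-w)(1+15w+22w^2+4w^3)}{2(1+w)(1+2w)(1+5w)}<0 .
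\]
Hence $t=0$, and \eqref{eq:scalar} forces $w\in\{0,1\}$. If $w=1$, then
$\delta=0$, as required.

Suppose that $w=0$. By \eqref{eq:V}, $\|W\|_F=o(n)$ along the subsequence.
Sign vectors of length $n+1$ have odd inner products, so
Lemma~\ref{lem:round} gives $|W_{jk}|\ge1-\epsilon_j-\epsilon_k$ for $j\ne k$.
Thus only $o(n)$ columns have $\epsilon_j\le\frac13$. Every other column has
$\Delta_j\ge g(\frac13)=\frac59$. This contradicts $\delta\le\frac12$.
\end{proof}

\section{The exact bound}\label{s:4}

Until the proof of Theorem~\ref{thm:main}, we consider a sequence of matrices
$A\in[0,1]^{n\times n}$ with $n\equiv0\pmod4$ that satisfies \eqref{eq:near}.
Let $S$ be a sign matrix nearest to $B$, and let $\sigma$ be the vector in
\eqref{eq:classes}, so that $\sigma_0=1$. Define
\[
Z=H-nI-\sigma\sigma^\top,\qquad z=Ze_0,\qquad
\mu=\frac{\one^\top z}n,\qquad\zeta=\frac{\sigma^\top z}n .
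\]
Then $Z_{jj}=-\Delta_j$ and $z_0=0$. Let $Z'$ and $\sigma'$ be obtained by
deleting the index $0$, so that $Z'=W-\sigma'\sigma'^\top$. The total defect is
\[
\cD=\|Z\|_F^2+\|\widetilde Z\|_F^2+n\Delta .
\]
The symbol $o(\cD)$ means a quantity bounded in modulus by $o(1)\cD$. In
particular, it vanishes when $\cD=0$. Every statement below also holds for
$A^\top$, with the same $\cD$.

Put $d_{jk}=\dist(Z_{jk},4\mathbb Z)$. By Lemma~\ref{lem:round} and
\eqref{eq:classes},
\begin{equation}\label{eq:d}
d_{jk}\le g(d_{jk})\le\Delta_j+\Delta_k .
\end{equation}
Also, $u(4-u)\le4\dist(u,4\mathbb Z)$ for $u\ge0$, so
\begin{equation}\label{eq:L1}
|Z_{jk}|\le\tfrac14Z_{jk}^2+d_{jk}.
\end{equation}

\begin{lem}\label{lem:small}
We have $\cD=o(n^2)$, $s=o(n)$, and $\sum_{j,k}|Z_{jk}|=O(\cD)$.
\end{lem}

\begin{proof}
The last claim follows from \eqref{eq:d} and \eqref{eq:L1}. For $j,k\ge1$,
\[
W_{jk}^2-1\ge Z_{jk}^2-2|Z_{jk}|\ge\tfrac12Z_{jk}^2-2d_{jk}.
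\]
By \eqref{eq:near} and \eqref{eq:V}, $\|W\|_F^2=(1+o(1))n^2$ and
$\Delta=o(n)$. Summing therefore gives $\|Z'\|_F^2=o(n^2)$. Next,
\begin{equation}\label{eq:z}
z_j=1-\sigma_j-(R^\top\one)_j\qquad(j\ge1),
\end{equation}
and $\|R^\top\one\|^2\le n^2t$, so $\|z\|^2=o(n^2)$. Hence $\cD=o(n^2)$.
Finally, $(s-1)^2=n^2V_{11}-\one^\top Z'\one=o(n^2)$.
\end{proof}

In particular, $\|Z\|_\op=o(n)$, so $H$ and $A$ are nonsingular for large $n$.
We will repeatedly use the following consequences of Lemma~\ref{lem:small}:
for $u,u'\in\{\one,\sigma\}$,
\begin{equation}\label{eq:basic}
\begin{gathered}
u^\top Zu'=O(\cD),\qquad (u^\top Zu')^2=o(n^2\cD),\qquad \|Zu\|^2=O(n\cD),\\
n\mu,\ n\zeta,\ n\mu^2,\ n\zeta^2=O(\cD).
\end{gathered}
\end{equation}

We now expand the terms in \eqref{eq:exact} and the constraint
\eqref{eq:constraint}.

\begin{lem}\label{lem:expand}
Up to errors $o(\cD)$,
\begin{align}
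n^3\bigl(\tr H^{-1}-(2n+2)\nu\bigr)
&=n\Delta+\tfrac34\sigma^\top Z\sigma+\|Z\|_F^2-\tfrac5{4n}\|Z\sigma\|^2,
\label{eq:a}\\
n^3\bigl((H^{-1})_{00}-2\nu\bigr)&=\|z\|^2+n\zeta-\tfrac n2\zeta^2,
\label{eq:b}\\
n^3(c^2-c_s^2)&=n(\mu^2-2\mu),\label{eq:c}\\
s^2-s_0^2&=\tfrac2n\|Z\one\|^2-2\,\one^\top Z\one .\label{eq:s}
\end{align}
\end{lem}

\begin{proof}
Since $\|Z\|_\op=o(n)$, we have $nH^{-1}=K+E$ with $\|E\|_\op=o(1)$. The
resolvent identity gives
\begin{equation}\label{eq:res}
n^3H^{-1}=n^2K-nKZK+KZ(K+E)ZK .
\end{equation}

Take traces, and put $\nu_2=(3n+1)\nu^2\sim3/(4n)$. The term containing $E$ is
$o(\cD)$, and
\begin{align*}
-n\tr(K^2Z)&=n\Delta+n\nu_2\,\sigma^\top Z\sigma,\\
\tr(K^2ZKZ)&=\|Z\|_F^2-(\nu+\nu_2)\|Z\sigma\|^2+\nu\nu_2(\sigma^\top Z\sigma)^2 .
\end{align*}
By \eqref{eq:basic}, this proves \eqref{eq:a}.

Next, $Ke_0=e_0-\nu\sigma$ and $Z_{00}=0$, so $-n(KZK)_{00}=n\zeta+o(\cD)$.
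Also, $ZKe_0=z-\nu Z\sigma$ with $\|\nu Z\sigma\|^2=O(\cD/n)$. Hence the
$(0,0)$ entry of the last term in \eqref{eq:res} is $z^\top Kz+o(\cD)$. This
proves \eqref{eq:b}.

We have $K\one=\one-\nu s\sigma$ with $\nu s=o(1)$. Since
$c=e_0^\top H^{-1}\one$, \eqref{eq:res} gives
\[
nc=nc_s-\mu+\nu s\zeta+O(\cD/n^{3/2}).
\]
Let $\rho=\min\{\cD/n,\sqrt{\cD/n}\}$. Then $\mu,\zeta=O(\rho)$ and
$\cD/n^{3/2}=o(\rho)$, so $nc=nc_s-\mu+o(\rho)$. Square this, and use
$nc_s=1+o(1)$ and $n(\rho+\rho^2)\le2\cD$, to obtain \eqref{eq:c}.

Finally, insert \eqref{eq:res} into $\one^\top H^{-1}\one=1$. Since
$\one^\top K\one=n-\nu(s^2-s_0^2)$, division by $n$ gives
\begin{align*}
n\nu(s^2-s_0^2)
&=-\one^\top KZK\one+\tfrac1n(ZK\one)^\top(K+E)(ZK\one)\\
&=-\one^\top Z\one+\tfrac1n\|Z\one\|^2+o(\cD),
\end{align*}
by \eqref{eq:basic}. As $n\nu\to\frac12$, this is \eqref{eq:s}.
\end{proof}

The next identity links the row defects to the column defects.

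\begin{lem}\label{lem:link}
Let $\cI=\|z\|^2+2n\zeta+\one^\top Z\one-\frac2n\|Z\one\|^2$. Then
$\cI+\widetilde\cI=o(\cD)$.
\end{lem}

\begin{proof}
We have $\widetilde He_0=B\one$, and hence
$\|\widetilde He_0\|^2=\one^\top H\one$. Substituting
$\widetilde He_0=ne_0+\tilde\sigma+\tilde z$ gives
\[
\|\tilde z\|^2+2n\tilde\zeta=s^2-s_0^2+\one^\top Z\one
=\tfrac2n\|Z\one\|^2-\one^\top Z\one+o(\cD),
\]
by \eqref{eq:s}. Add the same identity for $A^\top$.
\end{proof}

We can now show that every defect increases the criterion.

\begin{prop}\label{prop:local}
If $\sum_{i,j}a_{ij}\ge n^2/2$, then
\[
\frac{n^3}4\|A^{-1}\|_F^2\ge
n^3\Bigl((2n-2)\nu+\frac{c_s^2+c_{\tilde s}^2}2\Bigr)
+\Bigl(\frac1{320}-o(1)\Bigr)\cD .
\]
\end{prop}

\begin{proof}
By \eqref{eq:exact}, $\frac14\|A^{-1}\|_F^2$ is the average over $A$ and
$A^\top$ of $\tr H^{-1}-2(H^{-1})_{00}+c^2$. Let $\cG$ be the right side of
\eqref{eq:a}, minus twice that of \eqref{eq:b}, plus that of \eqref{eq:c},
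plus $\frac25\cI$. By Lemmas~\ref{lem:expand} and~\ref{lem:link}, it suffices
to prove
\begin{equation}\label{eq:goal}
\cG\ge\tfrac1{160}\bigl(n\Delta+\|Z\|_F^2\bigr)-o(\cD).
\end{equation}
Separating the index $0$ gives $\|Z\|_F^2=\|Z'\|_F^2+2\|z\|^2$ and
\begin{align*}
\sigma^\top Z\sigma&=\sigma'^\top Z'\sigma'+2n\zeta,&
\tfrac1n\|Z\sigma\|^2&=\tfrac1n\|Z'\sigma'\|^2+n\zeta^2+o(\cD),\\
\one^\top Z\one&=\one^\top Z'\one+2n\mu,&
\tfrac1n\|Z\one\|^2&=\tfrac1n\|Z'\one\|^2+n\mu^2+o(\cD).
\end{align*}
Thus $\cG=\cG_1+\cG_2+o(\cD)$, where
\begin{align*}
\cG_1&=n\Delta+\sum_{j,k\ge1}\bigl(\tfrac34\sigma_j\sigma_k+\tfrac25\bigr)Z_{jk}
+\|Z'\|_F^2-\tfrac5{4n}\|Z'\sigma'\|^2-\tfrac4{5n}\|Z'\one\|^2,\\
\cG_2&=\tfrac25\|z\|^2
-n\bigl(-\tfrac3{10}\zeta+\tfrac14\zeta^2+\tfrac65\mu-\tfrac15\mu^2\bigr).
\end{align*}

\textbf{Step 1: the interior term.}
The two sign classes of $\sigma'$ have size $(\frac12+o(1))n$, because
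$s=o(n)$. Let $\Pi$ be the orthogonal projection onto the span of their
indicator vectors. Then
$\one\one^\top+\sigma'\sigma'^\top\preceq(1+o(1))n\Pi$. Since $Z'$ is
symmetric,
\[
\|Z'\Pi\|_F^2\le\tfrac12\|Z'\|_F^2+\tfrac12\|\Pi Z'\Pi\|_F^2 .
\]
By Lemma~\ref{lem:small}, $\|\Pi Z'\Pi\|_F^2=O(\cD^2/n^2)=o(\cD)$. Hence the
last three terms of $\cG_1$ add up to at least $\frac38\|Z'\|_F^2-o(\cD)$.

Let $\omega_{jk}=\frac12+\frac3{10}\sigma_j\sigma_k\in\{\frac45,\frac15\}$.
Again using $s=o(n)$,
\[
n\Delta=\sum_{j,k\ge1}\omega_{jk}(\Delta_j+\Delta_k)+o(\cD).
\]
We claim that, for $u\ge0$ and $d=\dist(u,4\mathbb Z)$,
\begin{equation}\label{eq:pair}
\tfrac45g(d)+\tfrac38u^2\ge\tfrac{47}{40}u,\qquad
\tfrac15g(d)+\tfrac38u^2\ge\tfrac25u .
\end{equation}
For $0<u\le1$, we have $g(d)=u(2-u)$. After division by $u$, both inequalities
are linear and hold at $u=0$ and $u=1$. For $1\le u\le2$, use $g(d)=u$. For
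$u\ge2$, the second inequality is immediate. The first follows from
$g(d)\ge4-u$ and $15u^2-79u+128>0$.

The coefficient $|\frac34\sigma_j\sigma_k+\frac25|$ equals $\frac{46}{40}$
when $\omega_{jk}=\frac45$, and $\frac7{20}$ when $\omega_{jk}=\frac15$. By
\eqref{eq:d} and \eqref{eq:pair},
\[
\bigl|\bigl(\tfrac34\sigma_j\sigma_k+\tfrac25\bigr)Z_{jk}\bigr|
\le\tfrac{46}{47}\bigl(\omega_{jk}(\Delta_j+\Delta_k)+\tfrac38Z_{jk}^2\bigr).
\]
Summing gives
\[
\cG_1\ge\tfrac1{47}\bigl(n\Delta+\tfrac38\|Z'\|_F^2\bigr)-o(\cD)
\ge\tfrac1{160}\bigl(n\Delta+\|Z'\|_F^2\bigr)-o(\cD).
\]

\textbf{Step 2: the border term.}
Put $L=(\frac14\|z\|^2+\Delta)/n$. Since $\Delta_0=0$, \eqref{eq:d} and
\eqref{eq:L1} give $|\mu|,|\zeta|\le L$. The Cauchy--Schwarz inequality gives
$\zeta^2\le4L$. The hypothesis says that $\one^\top R\one\ge0$, so
\eqref{eq:z} gives $\mu\le1+o(1)$.

The function $\psi(\mu)=\frac65\mu-\frac15\mu^2$ increases on $(-\infty,3]$,
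and $\mu>1$ implies $L>1$. Hence $\psi(\mu)\le\psi(\min\{L,1\})+o(L)$.
Moreover,
\[
\tfrac3{10}|\zeta|+\tfrac14\zeta^2+\psi(\min\{L,1\})\le
\begin{cases}
\frac32L+\frac1{20}L^2,&L\le1,\\[2pt]
\frac3{10}L+\frac14L^2+1,&1\le L\le4,\\[2pt]
\frac35\sqrt L+L+1,&L\ge4.
\end{cases}
\]
Each of these bounds is at most $\frac{31}{20}L$ in its range. For the middle
one, the difference is $\frac14(L-1)(L-4)$. Since $\Delta\le\cD/n$,
\[
\cG_2\ge\bigl(\tfrac25-\tfrac{31}{80}\bigr)\|z\|^2-o(\cD)
=\tfrac1{160}\cdot2\|z\|^2-o(\cD).
\]
Together with Step 1, this proves \eqref{eq:goal}.
\end{proof}

To handle matrices with mean entry below $\frac12$, we compare $A$ with $J-A$.

\begin{lem}\label{lem:complement}
For large $n$, the matrix $J-A$ is nonsingular, and
\[
\frac{n^3}4\bigl(\|(J-A)^{-1}\|_F^2-\|A^{-1}\|_F^2\bigr)=s+o(\sqrt n+\cD).
\]
\end{lem}

\begin{proof}
Write $\approx$ for equality up to $o(\sqrt n+\cD)$. By
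Lemma~\ref{lem:expand} and \eqref{eq:basic}, both $s^2$ and $n^3c^2$ are
$O(n+\cD)$. In particular, $c=o(n^{-1/2})$. By \eqref{eq:b}, applied to $A$
and to $A^\top$,
\begin{equation}\label{eq:xy}
\|x\|^2,\ \|y\|^2=\frac1n+O\Bigl(\frac{n+\cD}{n^3}\Bigr),
\qquad\text{so}\qquad n^3\|x\|^2\|y\|^2\approx n .
\end{equation}
The Sherman--Morrison formula and \eqref{eq:inv} give
\[
\tfrac12(J-A)^{-1}=X+\tau xy^\top,\qquad \tau=\frac2{1-2c}=2+o(n^{-1/2}).
\]
The quantity to be estimated is therefore
\begin{equation}\label{eq:diff}
2\tau\,n^3x^\top Xy+\tau^2n^3\|x\|^2\|y\|^2 .
\end{equation}

Let $h_0=(nH^{-1}-I)e_0$ and $h_1=(nH^{-1}-I)\one$. Since
$nH^{-1}-I=-\nu\sigma\sigma^\top-H^{-1}ZK$, we have
\[
\|h_0+\nu\sigma\|=O(\sqrt\cD/n),\qquad
\|h_1+\nu s\sigma\|=O(\sqrt{\cD/n}).
\]
Using $s^2=O(n+\cD)$ and $\sqrt\cD\le n^{1/4}+n^{-1/4}\cD$, we get
\[
n\,h_0^\top h_1=n(n+1)\nu^2s+O(\sqrt\cD+\cD/\sqrt n)\approx s/4 .
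\]
On the other hand, $h_0^\top h_1=n^2e_0^\top H^{-2}\one-2nc+1$. By
\eqref{eq:inv} and \eqref{eq:constraint},
\[
e_0^\top H^{-2}\one=x^\top Xy+c\,(c^2+\|x\|^2+\|y\|^2).
\]
Combining these with \eqref{eq:xy}, we obtain
\[
n^3x^\top Xy=n\,h_0^\top h_1-n+O\bigl(|c|(n+\cD)\bigr)\approx s/4-n .
\]
Hence \eqref{eq:diff} is $\approx4(s/4-n)+4n=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Barba designs attain equality by Lemma~\ref{lem:barba}. For large
$n\equiv1,2\pmod4$, Theorem~\ref{thm:12} gives $f(n)>4-5/n>\beta_n$.

Suppose that, for infinitely many $n\equiv0\pmod4$, there is a matrix $A_0$
that is not a Barba design and satisfies $\|A_0^{-1}\|_F^2\le\beta_n$. By
Proposition~\ref{prop:stability}, $A_0$ satisfies \eqref{eq:near}, and hence
so does $J-A_0$. Passing to a subsequence, we may assume that one of the
following cases always holds.

\textbf{Case 1: the mean entry of $A_0$ is at least $\frac12$.}
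Take $A=A_0$. We have
\[
n^3(c_s^2-c_{s_0}^2)=n\nu(s_0-s)\bigl(2-\nu(s+s_0)\bigr).
\]
This is nonnegative if $s\le s_0$. If $s>s_0$, it is at least
$-(s^2-s_0^2)/s_0$, which is $O(\cD/\sqrt n)$ by \eqref{eq:s}. The same holds
for $\tilde s$. Proposition~\ref{prop:local} therefore gives
\[
0\ge\frac{n^3}4\bigl(\|A^{-1}\|_F^2-\beta_n\bigr)
\ge\Bigl(\frac1{320}-o(1)\Bigr)\cD .
\]
For large $n$ this forces $\cD=0$. Then $A$ is a $0$--$1$ matrix with
$H=nI+\sigma\sigma^\top$. Since $\|A^{-1}\|_F^2\le\beta_n$,
Lemma~\ref{lem:barba} shows that $A$ is a Barba design, a contradiction.

\textbf{Case 2: the mean entry of $A_0$ is less than $\frac12$.}
Take $A=J-A_0$. Applying Lemma~\ref{lem:complement} to $A$ and to $A^\top$
allows us to replace $s$ there by $(s+\tilde s)/2$. We have
\[
n^3c_s^2+s\ge n+\nu s\ge n-1,
\]
and likewise for $\tilde s$, whereas $n^3c_{s_0}^2=n-s_0+O(1)$.
Proposition~\ref{prop:local} now gives
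\[
\frac{n^3}4\bigl(\|A_0^{-1}\|_F^2-\beta_n\bigr)
\ge\sqrt{2n+1}+\frac\cD{320}-o(\sqrt n+\cD).
\]
The right side is positive for large $n$, again a contradiction.
\end{proof}

\begin{rem}\label{rem:open}
We have not computed $n_0$, and we do not know whether Theorem~\ref{thm:main}
holds in every dimension $n\not\equiv3\pmod4$. When no Barba design of order
$n\ge n_0$ exists, the theorem gives a strict bound but not the value of
$f(n)$. We also do not know the best constants in Theorem~\ref{thm:12}. For a
prime power $n\equiv1\pmod4$, Paley's quadratic character matrix $C$ has zero
row and column sums and $C^\top C=nI-J$; see \cite{BEHO21}. The matrix
$A=(J+C)/2$ then has $\|A^{-1}\|_F^2=4-4/n+4/n^2$. So in this residue class
the constant $5$ cannot be replaced by any number smaller than $4$.
\end{rem}

\end{document}
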